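\documentclass[a4paper,10pt]{article}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsfonts,amsthm,amssymb,amsmath}

\numberwithin{equation}{section}
\title{A short proof of the traffic-asymptotic freeness of heavy Wigner and arbitrary random matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{Th}{Theorem}[section]
\newtheorem{Def}[Th]{Definition}
\newtheorem{Prop}[Th]{Proposition}
\newtheorem{Lem}[Th]{Lemma}

\renewcommand\leq\leqslant
\renewcommand\geq\geqslant
\def\Tr{\mathrm{Tr}}
\def\esp{\mathbb E}
\def\etc{,\ldots ,}
\def\limN{\underset{N \rightarrow \infty}\longrightarrow}
\def\eps{\varepsilon}
\begin{document}
\maketitle

\begin{center}
\begin{minipage}{12cm}
\begin{center}{\sc abstract:}\end{center}
Male proved that independent heavy Wigner matrices, together with an independent family $\mathbf Y_N$ of random matrices, converge in $^*$-distribution to a limit given by the free product of traffics. His theorem makes three assumptions on $\mathbf Y_N$: convergence on cyclic test graphs, concentration, and a growth bound of Mingo--Speicher type on the other graphs. We give a short, self-contained proof that does not need the third assumption. The sum attached to an arbitrary graph is bounded by a Schatten norm, and this norm involves only graphs with cyclic components. Trees of two-edge connected components, and the combinatorics that goes with them, then play no role. The proof also covers independent permutation invariant families.
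\end{minipage}
\end{center}
{\bf keywords: $^*$-distribution, heavy Wigner matrices, traffics, permutation invariance, Schatten norms.}

\tableofcontents

\section{Introduction}

\subsection{Motivations}

A family $\mathbf A_N$ of $N$ by $N$ random matrices {\bf converges in $^*$-distribution} if $\esp\big[\frac1N\Tr\, P(\mathbf A_N)\big]$ has a limit $\Phi(P)$ for every non commutative $^*$-polynomial $P$. For independent Wigner matrices and a bounded, convergent family of deterministic matrices, the limit is computed by Voiculescu's rule of freeness \cite{AGZ}. This rule fails for the following larger class.

\begin{Def}[Heavy Wigner matrices]
A Hermitian random matrix $X_N$ is a heavy Wigner matrix with parameter $(a_k)_{k\geq1}$ if:
\begin{enumerate}
\item its entries on and below the diagonal are independent, centered, and have moments of all orders,
\item the diagonal entries share one law, and the entries below the diagonal share one law, which is invariant under complex conjugation,
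\item for every $k\geq 1$,
\begin{equation}\label{eq:Moments}
N\,\esp\big[|X_N(2,1)|^{2k}\big]\limN a_k, \qquad N\,\esp\big[|X_N(1,1)|^{2k}\big]=O(1).
\end{equation}
\end{enumerate}
\end{Def}

The class contains the Wigner matrices, truncated L\'evy matrices with symmetric entry law, and the centered adjacency matrices of sparse Erd\H os--R\'enyi graphs. Zakharevich \cite{ZAK} found the limiting spectrum of one such matrix, and Ryan \cite{RYA} the limiting $^*$-distribution of several independent ones. Male \cite[Theorem 2.1]{MAL} then added an arbitrary independent family $\mathbf Y_N$. He showed that the joint limit exists and is given by {\bf traffic-freeness}, a rule which uses the limits of sums of products of entries of $\mathbf Y_N$ indexed by cyclic (that is, Eulerian) graphs.

The difficulty in this theorem is that the edges of a cyclic graph that belong to one family need not form cyclic graphs. One has to bound sums whose convergence is not assumed. The theorem of Male's memoir \cite{MEM} does not apply, since it requires convergence on all connected graphs, and this fails even for the normalized Walsh--Hadamard matrices \cite{GJKP}.

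In \cite{MAL} the missing bound is a hypothesis, Assumption 3. It is expressed through the number $\mathfrak r$ of leaves of the tree of two-edge connected components of a graph, and for matrices of bounded norm it is a theorem of Mingo and Speicher \cite{MS}. The bound is carried over to injective sums by M\"obius inversion and the monotonicity of $\mathfrak r$ under quotients. It is then combined with an inequality between the numbers $\mathfrak r$ and the number of cycles of an auxiliary graph. Au, C\'ebron, Dahlqvist, Gabriel and Male \cite{ACDGM} worked out an inequality of this kind in detail by pruning the auxiliary graph; see also \cite{CHA}.

In this article we remove all these steps, and show that {\bf the theorem holds without Assumption 3}.

\subsection{The idea of the proof}

The simplest non cyclic graph is a single edge, whose sum is $\sum_{i,j}Y(i,j)$. For every $k\geq1$,
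$$\Big|\sum_{i,j}Y(i,j)\Big|\leq N\,\|Y\|\leq N\,\big(\Tr\big[(YY^*)^k\big]\big)^{\frac1{2k}}.$$
The trace on the right is the sum attached to a cycle, so it is at most of order $N$. The left side is therefore at most of order $N^{1+\eps}$. The same inequality applies to any graph, once it is seen as a matrix between the vertices that have too many outgoing edges and those that have too many incoming edges (Lemma \ref{Lem:Mirror}). A count made vertex by vertex (Lemma \ref{Lem:Count}) shows that there is a whole factor $N$ to spare, so the loss of $N^\eps$ is harmless.

These two lemmas are the new part of the proof. The framework, the product formula \eqref{eq:Product}, the treatment of graphs with cyclic components and the computation for a single heavy Wigner matrix come from \cite{MAL,MEM}; we prove what we need of them. Gluing a graph to its mirror image is a classical device. It underlies reflection positivity \cite{FLS} and the positivity of traffic distributions \cite{CDM}. Rings of copies of a graph are used to bound the norms of graph matrices in \cite{AMP}, and they appear together with Schatten norms in \cite{CHEN}.

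\section{Statement of the main results}

\subsection{Heavy Wigner and arbitrary random matrices}

{\bf Notations:} We write $[N]=\{1\etc N\}$ and $(N)_n=N(N-1)\cdots(N-n+1)$. A {\bf $^*$-graph} is a finite directed graph $G=(V,E)$, with loops and multiple edges allowed, in which each edge is labelled by a variable $y_i$ or $y_i^*$. Given a family of matrices $\mathbf Y_N=(Y_i)_i$, let $Y_e$ be the matrix $Y_i$ or $Y_i^*$ named by the label of $e$. For $\phi:V\to[N]$ we set
$$G(\phi)=\prod_{e=(v,w)\in E}Y_e\big(\phi(v),\phi(w)\big),\qquad\textrm{and}\qquad \Tr^0[G]=\sum_{\phi\ \mathrm{injective}}G(\phi).$$
A connected $^*$-graph $T$ is a {\bf $^*$-test graph}. Its trace and its injective trace are $\tau_N[T]=\frac1N\sum_{\phi}T(\phi)$ and $\tau^0_N[T]=\frac1N\Tr^0[T]$.

The {\bf excess} of a vertex is its out-degree minus its in-degree. The excesses in a set of vertices add up to the number of edges leaving the set minus the number entering it. In particular, they add up to zero on each connected component. A vertex of excess zero is {\bf balanced}, and a graph is balanced if all its vertices are. A $^*$-test graph is {\bf cyclic} if it is balanced. By Euler's theorem, this means that a closed directed walk uses each edge exactly once, which is the definition in \cite{MAL}.

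For a partition $\pi$ of $V$, the quotient $G^\pi$ is obtained by merging each block into one vertex and keeping all the edges. It has at most as many components as $G$, and it is balanced if $G$ is. Let $A_1\etc A_m$ be subsets of $V$. Sorting the maps $\phi$ according to their level sets gives
\begin{equation}\label{eq:Sort}
\sum_{\phi\ \textrm{injective on each }A_i}G(\phi)=\sum_\pi \Tr^0[G^\pi],
\end{equation}
where $\pi$ runs over the partitions whose blocks meet each $A_i$ at most once. With no constraint, this reads $\tau_N[T]=\sum_\pi\tau_N^0[T^\pi]$. The relation is triangular, so $\tau_N^0$ may be replaced by $\tau_N$ in the two assumptions below. They are Assumptions 1 and 2 of \cite{MAL}.

{\bf Assumption 1 (convergence):} The entries of $\mathbf Y_N$ have moments of all orders, and $\esp\big[\tau_N^0[T]\big]$ has a limit $\tau^0[T]$ for every cyclic $^*$-test graph $T$. We call $\tau^0$ the limiting distribution of traffics of $\mathbf Y_N$ on cyclic graphs.

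{\bf Assumption 2 (concentration):} For all cyclic $^*$-test graphs $C_1\etc C_c$,
$$\esp\big[\tau_N^0[C_1]\cdots\tau_N^0[C_c]\big]\limN\tau^0[C_1]\cdots\tau^0[C_c].$$

Now let $T$ be a $^*$-test graph whose variables come from $p$ families, which we call colors. Let $T_j$ be the $^*$-graph made of \emph{all} the vertices of $T$ and the edges of color $j$. The {\bf colored components} of $T$ are the connected components of $T_1\etc T_p$, isolated vertices included and each color counted separately. Thus every vertex lies in exactly $p$ colored components. Let $\Gamma(T)$ be the bipartite graph that joins each vertex to these $p$ components. It is connected, because $T$ is.

\begin{Def}[Traffic-asymptotic freeness]
The graph $T$ is a free product if $\Gamma(T)$ is a tree. Families satisfying Assumption 1 are asymptotically traffic-free if, for every cyclic $^*$-test graph $T$,
\begin{equation}\label{eq:Free}
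\esp\big[\tau_N^0[T]\big]\limN
\begin{cases}\prod_C\tau^0[C]&\textrm{if $T$ is a free product,}\\ 0&\textrm{otherwise,}\end{cases}
\end{equation}
where $C$ runs over the colored components of $T$.
\end{Def}

We shall see that the colored components of a cyclic free product are cyclic, so the product makes sense. The definition agrees with that of \cite{MAL}. There one deletes from $\Gamma(T)$ the components with no edge, and then the vertices that lie in a single remaining component. When $T$ has an edge, each deletion removes a leaf, which does not affect being a tree. A component with no edge has $\tau^0[C]=1$.

\begin{Th}[The traffic-asymptotic freeness of heavy Wigner and arbitrary matrices]\label{MainTh}
Let $\mathbf X_N=(X_1\etc X_p)$ be independent heavy Wigner matrices. Let $\mathbf Y_N$ be a family of random matrices, independent of $\mathbf X_N$, that satisfies Assumptions 1 and 2. Then $(X_1)\etc(X_p),\mathbf Y_N$ are asymptotically traffic-free, and $(\mathbf X_N,\mathbf Y_N)$ converges in $^*$-distribution. The limit is determined, through \eqref{eq:Free}, by the parameters of $X_1\etc X_p$ and the limiting distribution of traffics of $\mathbf Y_N$ on cyclic graphs.
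\end{Th}

This is \cite[Theorem 2.1]{MAL} with Assumption 3 removed.

\subsection{Permutation invariant random matrices}

A family $\mathbf Z_N$ is {\bf permutation invariant} if $U\mathbf Z_NU^*$ has the law of $\mathbf Z_N$ for every permutation matrix $U$. Theorem \ref{MainTh} follows from the next two statements. The first is \cite[Theorem 2.3]{MAL}, again with Assumption 3 removed. The limit in the second is that of \cite[Proposition 2.4]{MAL}.

\begin{Th}[The traffic-asymptotic freeness of permutation invariant families]\label{Th:Perm}
Let $\mathbf Z_N^{(1)}\etc\mathbf Z_N^{(p)}$ be independent families, each satisfying Assumptions 1 and 2. If at least $p-1$ of them are permutation invariant, then they are asymptotically traffic-free.
\end{Th}

A {\bf bundle} of a $^*$-graph is a maximal set of edges with the same endpoints, regardless of direction. The {\bf skeleton} is the undirected graph, possibly with loops, that has one edge for each bundle. A {\bf fat tree} is a $^*$-graph whose skeleton is a tree.

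\begin{Prop}[A single heavy Wigner matrix]\label{Prop:Heavy}
A heavy Wigner matrix with parameter $(a_k)_{k\geq1}$ is permutation invariant and satisfies Assumptions 1 and 2. If $T$ is a cyclic fat tree, its bundles $B$ have even size and $\tau^0[T]=\prod_B a_{|B|/2}$. For every other cyclic $T$, $\tau^0[T]=0$.
\end{Prop}

\section{The proof of the convergence}

All graphs are fixed as $N$ goes to infinity. Implied constants may depend on them and on $\eps$.

\subsection{The injective traces of a single family}

\begin{Lem}[Balanced graphs]\label{Lem:Balanced}
A family whose entries have all their moments satisfies Assumptions 1 and 2, with limit $\tau^0$, if and only if for every balanced $^*$-graph $G$ with components $C_1\etc C_c$,
\begin{equation}\label{eq:Balanced}
N^{-c}\,\esp\big[\Tr^0[G]\big]\limN\tau^0[C_1]\cdots\tau^0[C_c].
\end{equation}
\end{Lem}

\begin{proof}
Apply \eqref{eq:Sort} to the vertex sets of the components:
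$$N^c\,\tau_N^0[C_1]\cdots\tau_N^0[C_c]=\Tr^0[G]+\sum_{\pi}\Tr^0[G^\pi].$$
In the last sum each $\pi$ merges vertices of different components, so $G^\pi$ is balanced and has fewer than $c$ components. If \eqref{eq:Balanced} holds for such graphs, this sum has expectation $O(N^{c-1})$. This gives the ``if'' part directly, and the ``only if'' part by induction on $c$.
\end{proof}

\begin{Lem}[Arbitrary graphs]\label{Lem:Mirror}
Consider a family satisfying Assumptions 1 and 2. Let $G$ be a $^*$-graph with $b$ balanced components and $u$ unbalanced vertices. Then, for every $\eps>0$,
$$\esp\Big[\big|\Tr^0[G]\big|\Big]=O\big(N^{\,b+u/2+\eps}\big).$$
\end{Lem}

\begin{proof}
Let $S_+$ and $S_-$ be the sets of vertices of positive and of negative excess. For $\alpha:S_+\to[N]$ and $\beta:S_-\to[N]$, let $F(\alpha,\beta)$ be the sum of $G(\phi)$ over the injective maps $\phi$ that extend $\alpha$ and $\beta$. Then $F$ is an $N^{|S_+|}$ by $N^{|S_-|}$ matrix, and $\Tr^0[G]$ is the sum of its entries. Hence, for every $k\geq1$,
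\begin{equation}\label{eq:Schatten}
\big|\Tr^0[G]\big|\leq N^{u/2}\,\|F\|\leq N^{u/2}\,\big(\Tr\big[(FF^*)^k\big]\big)^{\frac1{2k}},
\end{equation}
where $\|\cdot\|$ is the operator norm.

Let $G^*$ be the mirror image of $G$: reverse every edge and exchange the labels $y_i$ and $y_i^*$. Then $G^*(\phi)=\overline{G(\phi)}$, and all excesses change sign. Build a ring $K$ from copies $G_1,G_1^*\etc G_k,G_k^*$ of $G$ and $G^*$, by gluing $G_i$ to $G_i^*$ along $S_-$ and $G_i^*$ to $G_{i+1}$ along $S_+$, with indices modulo $k$. Gluing identifies corresponding vertices and keeps all edges. Expanding the trace gives
\begin{equation}\label{eq:Ring}
\Tr\big[(FF^*)^k\big]=\sum_{\substack{\alpha_1\etc\alpha_k\\ \beta_1\etc\beta_k}}\ \prod_{i=1}^kF(\alpha_i,\beta_i)\overline{F(\alpha_{i+1},\beta_i)}=\sum_\psi K(\psi),
\end{equation}
where $\psi$ runs over the maps from the vertices of $K$ to $[N]$ that are injective on each of the $2k$ copies.

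The graph $K$ is balanced, because each unbalanced vertex of a copy is glued to exactly one other vertex, of opposite excess. A balanced component of $G$ yields $2k$ components of $K$. Any other component meets both $S_+$ and $S_-$, since its excesses add up to zero, so its $2k$ copies form a single component of $K$. Thus $K$ has at most $2kb+u$ components.

By \eqref{eq:Sort}, the right side of \eqref{eq:Ring} is a sum of a fixed number of terms $\Tr^0[K^\pi]$. By Lemma \ref{Lem:Balanced}, each has expectation $O(N^{2kb+u})$. Jensen's inequality and \eqref{eq:Schatten} now give $\esp\big[|\Tr^0[G]|\big]=O\big(N^{u/2+b+u/(2k)}\big)$. We choose $k\geq u/(2\eps)$.
\end{proof}

\subsection{Proof of Theorem \ref{Th:Perm}}

Let $T$ be a cyclic $^*$-test graph with $n$ vertices and $c$ colored components, of which $b$ are balanced. For a vertex $v$, let $m(v)$ be the number of colors $j$ such that $v$ is unbalanced in $T_j$. Set $u=\sum_v m(v)$.

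\begin{Lem}[Counting the balanced components]\label{Lem:Count}
If $u>0$, then $b+u/2\leq(p-1)n$.
\end{Lem}

\begin{proof}
Let $S$ be the set of vertices with $m(v)>0$. Assign each balanced colored component to one of its vertices that is nearest to $S$, for the undirected distance in $T$. It suffices to show that each vertex $v$ receives at most $p-1-m(v)/2$ of the $p$ components that contain it, and then to sum over $v$.

If $v\in S$, then $m(v)\geq2$, because the excesses of $v$ in $T_1\etc T_p$ add up to zero. So $v$ receives at most $p-m(v)\leq p-1-m(v)/2$ components.

If $v\notin S$, then $m(v)=0$, and some edge joins $v$ to a vertex nearer to $S$. The component containing this edge is not assigned to $v$, so $v$ receives at most $p-1$ components.
\end{proof}

Let $N\geq n$. By independence, $\esp[T(\phi)]=\prod_j\esp[T_j(\phi)]$. If the $j$-th family is permutation invariant, then $\esp[T_j(\phi)]$ is the same for all injective $\phi$, and so equals $\esp\big[\Tr^0[T_j]\big]/(N)_n$. We use this for $p-1$ colors and sum the remaining factor over the injective $\phi$:
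\begin{equation}\label{eq:Product}
\esp\big[\tau_N^0[T]\big]=\frac1{N\,\big((N)_n\big)^{p-1}}\ \prod_{j=1}^p\esp\big[\Tr^0[T_j]\big].
\end{equation}
The connected graph $\Gamma(T)$ has $n+c$ vertices and $pn$ edges. Therefore
\begin{equation}\label{eq:Euler}
c\leq(p-1)n+1,\quad\textrm{with equality if and only if $T$ is a free product.}
\end{equation}

{\it Case $u=0$.} All the $T_j$ are balanced, so the colored components are cyclic. By \eqref{eq:Product} and Lemma \ref{Lem:Balanced},
$$\esp\big[\tau_N^0[T]\big]=N^{\,c-(p-1)n-1}\Big(\prod_C\tau^0[C]+o(1)\Big).$$
With \eqref{eq:Euler}, this is \eqref{eq:Free}.

{\it Case $u>0$.} An unbalanced component has at least two unbalanced vertices, so $c\leq b+u/2$. By Lemma \ref{Lem:Count} and \eqref{eq:Euler}, $T$ is not a free product. We apply Lemma \ref{Lem:Mirror} to each $T_j$ in \eqref{eq:Product}, and then Lemma \ref{Lem:Count}:
$$\esp\big[\tau_N^0[T]\big]=O\big(N^{\,b+u/2-(p-1)n-1+p\eps}\big)=O\big(N^{-1+p\eps}\big).$$
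For $\eps<1/p$ this tends to zero, as \eqref{eq:Free} requires. \qed

\subsection{Proof of Proposition \ref{Prop:Heavy}}

Conjugating $X_N$ by a permutation matrix permutes the diagonal entries, and permutes the entries below the diagonal up to complex conjugation. This preserves the law of $X_N$.

Let $G$ be a balanced $^*$-graph with $n$ vertices, $c$ components and $q$ bundles. Under an injective map, distinct bundles use independent entries. Hence
$$\esp\big[\Tr^0[G]\big]=(N)_n\prod_{B}w_B,$$
where $w_B$ is the expectation of a product of $|B|$ factors, each equal to one entry $x$ or to $\bar x$. If $|B|=1$, then $w_B=0$. If $|B|\geq2$, then by \eqref{eq:Moments}
$$|w_B|\leq\Big(\esp\big[|x|^2\big]\,\esp\big[|x|^{2|B|-2}\big]\Big)^{\frac12}=O(1/N).$$
So $N^{-c}\,\esp\big[\Tr^0[G]\big]=O(N^{n-q-c})$. This tends to zero unless the skeleton is a forest, in which case $n=q+c$.

In that case, each bundle $B$ consists of all the edges between some set of vertices and its complement. As $G$ is balanced, $B$ has $|B|/2$ edges in each direction. Hence $Nw_B=N\,\esp\big[|X_N(2,1)|^{|B|}\big]$ tends to $a_{|B|/2}$, and $N^{-c}\,\esp\big[\Tr^0[G]\big]$ tends to $\prod_Ba_{|B|/2}$. Thus \eqref{eq:Balanced} holds with the stated $\tau^0$, and Lemma \ref{Lem:Balanced} concludes the proof. \qed

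\subsection{Proof of Theorem \ref{MainTh}}

By Proposition \ref{Prop:Heavy}, Theorem \ref{Th:Perm} applies to the $p+1$ families $(X_1)\etc(X_p),\mathbf Y_N$. So they are asymptotically traffic-free. For a $^*$-monomial $P$, let $T_P$ be the directed cycle whose edges carry the successive letters of $P$. Then $\frac1N\Tr\,P(\mathbf X_N,\mathbf Y_N)=\tau_N[T_P]=\sum_\pi\tau_N^0[T_P^\pi]$, and every $T_P^\pi$ is cyclic. By \eqref{eq:Free},
$$\esp\Big[\frac1N\Tr\,P(\mathbf X_N,\mathbf Y_N)\Big]\limN\sum_{\pi\,:\ T_P^\pi\textrm{ is a free product}}\ \prod_{C}\tau^0[C],$$
where $C$ runs over the colored components of $T_P^\pi$. Each factor is either given by Proposition \ref{Prop:Heavy} in terms of a parameter, or is the limit for $\mathbf Y_N$ on a cyclic graph. \qed

\subsection{Two examples}

{\bf A matrix that violates Assumption 3:} Let all the entries of $Y_N$ be equal to $(\log N)/N$. A cyclic graph $T=(V,E)$ with at least one edge has $|E|\geq|V|$, so $|\tau_N^0[T]|\leq(\log N)^{|E|}/N$. Assumptions 1 and 2 therefore hold. For a single edge between two distinct vertices, Assumption 3 of \cite{MAL} requires $\tau_N[T]=O(1)$, whereas here $\tau_N[T]=\log N$. So the hypotheses of Theorem \ref{MainTh} are strictly weaker than those of \cite[Theorem 2.1]{MAL}.

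{\bf Sparse graphs without centering:} The proof of Proposition \ref{Prop:Heavy} uses the centering only to get $w_B=O(1/N)$ when $|B|=1$. Theorem \ref{MainTh} thus also holds, with the same proof, when some of the $X_j$ are adjacency matrices of Erd\H os--R\'enyi graphs with edge probability $\lambda/N$. For these matrices $a_k=\lambda$ for all $k$.

\begin{thebibliography}{99}

\bibitem{AMP}
K.~Ahn, D.~Medarametla, and A.~Potechin.
\newblock Graph matrices: norm bounds and applications.
\newblock arXiv:1604.03423.

\bibitem{AGZ}
G.~W. Anderson, A.~Guionnet, and O.~Zeitouni.
\newblock {\em An Introduction to Random Matrices}.
\newblock Cambridge University Press, 2010.

\bibitem{ACDGM}
B.~Au, G.~C\'ebron, A.~Dahlqvist, F.~Gabriel, and C.~Male.
\newblock Freeness over the diagonal for large random matrices.
\newblock {\em Ann. Probab.}, 49(1):157--179, 2021.

\bibitem{CDM}
G.~C\'ebron, A.~Dahlqvist, and C.~Male.
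\newblock Traffic distributions and independence II: universal constructions for traffic spaces.
\newblock {\em Doc. Math.}, 29:39--114, 2024.

\bibitem{CHA}
I.~Charlesworth, R.~de~Santiago, B.~Hayes, D.~Jekel, S.~Kunnawalkam~Elayavalli, and B.~Nelson.
\newblock Random permutation matrix models for graph products.
\newblock arXiv:2404.07350.

\bibitem{CHEN}
S.~Chen.
\newblock Cyclic sources of strong domination in graph norms.
\newblock arXiv:2608.02526.

\bibitem{FLS}
M.~Freedman, L.~Lov\'asz, and A.~Schrijver.
\newblock Reflection positivity, rank connectivity, and homomorphism of graphs.
\newblock {\em J. Amer. Math. Soc.}, 20(1):37--51, 2007.

\bibitem{GJKP}
N.~Gorini, C.~Jones, D.~Kunisky, and L.~Pesenti.
\newblock Universality of first-order methods on random and deterministic matrices.
\newblock arXiv:2604.11729.

\bibitem{MAL}
C.~Male.
\newblock The limiting distributions of large heavy Wigner and arbitrary random matrices.
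\newblock {\em J. Funct. Anal.}, 272(1):1--46, 2017.
\newblock Statements and numbering refer to the preprint arXiv:1209.2366 of September 2012.

\bibitem{MEM}
C.~Male.
\newblock Traffic distributions and independence: permutation invariant random matrices and the three notions of independence.
\newblock {\em Mem. Amer. Math. Soc.}, 267(1300), 2020.

\bibitem{MS}
J.~A. Mingo and R.~Speicher.
\newblock Sharp bounds for sums associated to graphs of matrices.
\newblock {\em J. Funct. Anal.}, 262(5):2272--2288, 2012.

\bibitem{RYA}
{\O}.~Ryan.
\newblock On the limit distributions of random matrices with independent or free entries.
\newblock {\em Comm. Math. Phys.}, 193(3):595--626, 1998.

\bibitem{ZAK}
I.~Zakharevich.
\newblock A generalization of Wigner's law.
\newblock {\em Comm. Math. Phys.}, 268(2):403--414, 2006.

\end{thebibliography}

\end{document}
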